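\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\red}{/\!/}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Fred}{Fred}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A short proof of Kirwan surjectivity for loop group quotients]
{A short proof of Kirwan surjectivity in $K$-theory for Hamiltonian
loop group quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hamiltonian actions, loop groups, Kirwan surjectivity,
equivariant $K$-theory}
\subjclass[2020]{Primary: 53D20; Secondary: 19L47, 58E05}

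\begin{abstract}
Let $G$ be a compact Lie group. Harada and Selick proved that the
$G$-equivariant $K$-theory of a Hamiltonian $LG$-space with proper
moment map surjects onto that of the zero level set. Their proof passes
through path spaces and finite-dimensional approximations, and rests on
the analysis of those approximations by Bott, Tolman, and Weitsman. We
give a short proof which needs none of this. We work with the
norm-square of the moment map on the $L^2$ completion of the space. A
one-line formula for its derivative along gauge directions supplies
compactness and controls the Hessian, and concavity takes the place of
Morse--Kirwan theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this manuscript is to give a short proof of the
surjectivity theorem of Harada and Selick \cite[Theorem 1.1]{HS} for the
integral $K$-theory of Hamiltonian loop group quotients.

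The model for all such theorems is due to Kirwan \cite{Kir84}. If a
compact Lie group $G$ acts on a compact symplectic manifold with moment
map $\mu$, then every rational equivariant cohomology class on
$\mu^{-1}(0)$ extends to the whole manifold. Kirwan proves this by
developing Morse theory for a class of degenerate functions which
contains $\|\mu\|^2$, and applying a lemma of Atiyah and Bott
\cite{AtiBot83} at each critical level. Harada and Landweber
\cite{HarLan07} carried the argument over to integral $K$-theory.

Moduli spaces of flat connections on surfaces are naturally quotients of
Banach manifolds by the group $L_sG$ of loops of Sobolev class $s$.
Surjectivity for Hamiltonian $L_sG$-spaces was proved in rational
cohomology by Bott, Tolman, and Weitsman \cite{BTW04}, and then in
$K$-theory by Harada and Selick, whose result is the following.

\begin{theorem}\label{theorem:main}
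Let $G$ be a compact Lie group with a bi-invariant metric, let
$s>\frac32$, and let $(\M,\omega,\mu)$ be a Hamiltonian $L_sG$-space
whose moment map $\mu:\M\to L_s\g^*$ is proper. Then the restriction map
\[
K^*_G(\M)\to K^*_G(\mu^{-1}(0))
\]
is surjective. If $G$ acts freely on $\mu^{-1}(0)$, then so is the
Kirwan map $\kappa:K^*_G(\M)\to K^*(\M\red L_sG)$, where
$\M\red L_sG=\mu^{-1}(0)/G$.
\end{theorem}

The group $G$ need not be connected, and $0$ need not be a regular
value. As in \cite{HS}, $K$-theory is complex, integral, and
representable. Thus $K^0_G(Y)=[Y,\Fred(\mathcal H_G)]_G$, where each
irreducible representation of $G$ occurs infinitely often in the Hilbert
space $\mathcal H_G$. On compact spaces this is the theory built from
equivariant vector bundles \cite{Seg68, AtiSeg04}.

The only earlier proof of Theorem~\ref{theorem:main} known to us is that
of \cite{HS}. It constructs equivariant homotopy equivalences between
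$\M$ and spaces of continuous and of piecewise smooth paths,
approximates the latter by manifolds of broken geodesics, and compares
successive approximations. These manifolds are not symplectic, and the
fact that Kirwan's Morse theory applies to them is imported from
\cite{BTW04}, where it takes several sections of local calculations. For
moduli spaces of framed bundles and rational coefficients there is
another approach, due to Woodward \cite{Woo}, through the analysis of a
nonlinear heat flow.

Our argument rests on three observations. First, no homotopy equivalence
is needed. The space $\M$ maps to its $L^2$ completion $X$, which has
the same zero level, so it is enough to extend classes to $X$. Second,
$X$ is still a Hamiltonian loop group space, and on it the function
$f=\frac12\|\mu\|^2$ satisfies
\[
df(\xi_X)=\langle\mu,\xi'\rangle
\]
for every loop $\xi$ in $\g$. The Palais--Smale condition, the
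finiteness of the index, and the necessary nondegeneracy of the Hessian
each follow from this in a few lines. Third, to extend a class across a
critical level it is enough that $f$ be concave on the fibers of a
suitable disc bundle. We need no Morse lemma or stratification, and we
do not need to know that the gradient flow converges or that the
critical values are discrete. Apart from calculus on Hilbert manifolds
and the foundations of equivariant $K$-theory, the only result we quote
is the correspondence of Alekseev, Malkin, and Meinrenken \cite{AMM98},
which is also the starting point of \cite{BTW04} and \cite{HS}.

The overall strategy remains that of Atiyah--Bott and Kirwan, and
several ingredients are borrowed. The use of the fixed set of a torus,
on which $f$ is minimal along the critical set, is Kirwan's
\cite[Section 4]{Kir84}. The description of the critical points for loop
groups goes back to \cite{BTW04}. Neighborhoods fibered by negative
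directions of the Hessian appear, in finite dimensions, in work of Holm
and Karshon \cite{HK}. The Palais--Smale condition and the deformation
argument based on it are classical for energy functionals
\cite{Pal63, Gro73}; see \cite{Ter89} for gauge orbits of $L^2$
connections. The proof of the Atiyah--Bott lemma by weights is that of
\cite{VeVi03, HarLan07}. What is new is the way in which the three
observations above let these ingredients be applied directly.

The manuscript is organized as follows. Section~\ref{sec:background}
fixes notation and states the correspondence of \cite{AMM98}. In
Section~\ref{sec:completion} we pass to $X$ and draw the consequences of
the formula for $df$. In Section~\ref{sec:concave} we construct the disc
bundles and prove Theorem~\ref{theorem:main}. Two standard facts about
equivariant $K$-theory are proved in an Appendix.

\section{Background: Hamiltonian $L_sG$-spaces and holonomy}
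\label{sec:background}

Let $S^1=\R/\Z$ and $s\geq1$. The Lie algebra of $L_sG$ is
$L_s\g=H^s(S^1;\g)$. We identify the space of connections $L_s\g^*$ with
$H^{s-1}(S^1;\g)$, on which $L_sG$ acts by
$\gamma\cdot A=\Ad_\gamma A-\gamma'\gamma^{-1}$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product
and norm, and regard elements of $G$ and $\g$ as constant loops.

A Hamiltonian $L_sG$-space is a Banach $L_sG$-manifold $\M$ with a
closed invariant $2$-form $\omega$ and an equivariant moment map
$\mu:\M\to L_s\g^*$. The form is weakly nondegenerate, that is,
$\omega(v,\cdot)=0$ only if $v=0$. For $\xi\in L_s\g$ let $\xi_\M$ be
the vector field with flow $\exp(-t\xi)$. The moment map condition and
equivariance give
\begin{equation}\label{eq:moment}
d\langle\mu,\xi\rangle=\omega(\xi_\M,\cdot),
\qquad
d\mu(\xi_\M)=\xi'+[\mu,\xi].
\end{equation}
(The opposite sign convention amounts to replacing $\omega$ by
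$-\omega$.)

Let $\Omega_sG$ be the group of loops with $\gamma(0)=e$. The holonomy
map $\Hol:L_s\g^*\to G$ is a smooth principal $\Omega_sG$-bundle over
the identity component of $G$. Given a $G$-manifold $M$ and a smooth map
$\Phi:M\to G$ which is equivariant for conjugation, we may therefore
form the closed submanifold
\[
\M_s:=\{(m,A)\in M\times L_s\g^*\mid\Phi(m)=\Hol(A)\},
\]
with $L_sG$-action $\gamma\cdot(m,A)=(\gamma(0)\cdot m,\gamma\cdot A)$.

\begin{theorem}[{\cite[Theorem 8.3]{AMM98}; see also
\cite[Section 2]{BTW04}}]\label{theorem:AMM}
Let $s\geq1$. Every Hamiltonian $L_sG$-space with proper moment map is
isomorphic to $\M_s$, with moment map $(m,A)\mapsto A$, for a compact
finite-dimensional quasi-Hamiltonian $G$-space $(M,\Phi)$. Conversely,
for every such $(M,\Phi)$, the manifold $\M_s$ carries a $2$-form making
it a Hamiltonian $L_sG$-space with this moment map.
\end{theorem}

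Of the definition of a quasi-Hamiltonian space we need only that it does
not involve $s$. For disconnected $G$ it suffices for our purposes to
apply the theorem to the identity component: the whole of $G$ still acts
on $M=\M/\Omega_sG$, the map $\Phi$ is $G$-equivariant, and we never use
the invariance of the $2$-form.

\section{Surjectivity via the $L^2$ completion}\label{sec:completion}

In this section we replace $\M$ by a space on which the norm-square of
the moment map is well behaved. Write $\M=\M_s$ as in
Theorem~\ref{theorem:AMM}, and define its \textbf{$L^2$ completion} to
be
\[
X:=\M_1\subseteq M\times L^2(S^1;\g).
\]
This is a Hamiltonian $L_1G$-space, and we keep the letters $\omega$ and
$\mu$ for its $2$-form and moment map. The inclusion $\M\into X$ is a
continuous $G$-map, and in both spaces the zero level is the compact set
$\Phi^{-1}(e)\times\{0\}$. Restriction to the zero level thus factors as
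\begin{equation}\label{eq:factor}
K_G^*(X)\to K_G^*(\M)\to K_G^*(\mu^{-1}(0)),
\end{equation}
and it suffices to prove that the composite is surjective.

Give $X$ the Riemannian metric $|\cdot|$ induced by an invariant metric
on $M$ and the $L^2$ metric. Then $X$ is a complete Hilbert manifold.
The action of $G$ is isometric, and it is smooth because $G$ acts on
$L^2(S^1)\otimes\g$ through the finite-dimensional factor. We define a
smooth invariant function and a smooth equivariant map by
\[
f:=\tfrac12\|\mu\|^2:X\to\R,
\qquad
\bar\mu:=\int_0^1\mu\,dt:X\to\g.
\]
For every $\beta\in\g$ we have
\begin{equation}\label{eq:square}
f=\langle\mu,\beta\rangle+\tfrac12\|\mu-\beta\|^2-\tfrac12\|\beta\|^2.
\end{equation}

\begin{proposition}\label{prop:gauge}
The function $f$ has the following properties.
\begin{enumerate}
\item Every sequence on which $f$ is bounded and $|df|\to0$ has a
convergent subsequence.
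\item A point $x$ is critical if and only if $\beta:=\mu(x)$ lies in
$\g$ and $\beta_X(x)=0$.
\item At such a point the Hessian $Q$ of $f$ satisfies
$Q(v,v)\geq\frac12|v|^2$ on a subspace of $T_xX$ of finite codimension.
\item If $v\in\ker Q$ and $d\bar\mu(v)=0$, then $v$ is fixed by
$\exp(\R\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega\g:=\{\xi\in L_1\g\mid\xi(0)=0\}$. As $\xi$ runs through
$\Omega\g$, its derivative $\xi'$ runs through all $L^2$ functions of
mean zero, and $\xi_X=(0,\xi'+[\mu,\xi])$ runs through the tangent space
to the fiber of $X\to M$, which has finite codimension. Since
$\langle\mu,[\mu,\xi]\rangle=0$, we have
\begin{equation}\label{eq:key}
df(\xi_X)=\langle\mu,\xi'\rangle.
\end{equation}
Differentiating at a critical point in a direction $v$ gives
\begin{equation}\label{eq:key2}
Q(v,\xi_X)=\langle d\mu(v),\xi'\rangle.
\end{equation}
Fix $k$ such that $\|[\eta,\zeta]\|\leq k\|\eta\|\|\zeta\|$ for all
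$\eta,\zeta\in\g$.

For the first statement, at a given point of $X$ choose
$\xi\in\Omega\g$ with $\xi'=\mu-\bar\mu$. Then $\xi$ is bounded
pointwise by $\|\xi'\|$, so $|\xi_X|\leq(1+k\|\mu\|)\|\xi'\|$. By
\eqref{eq:key} we have $df(\xi_X)=\|\xi'\|^2$, and hence
\begin{equation}\label{eq:PS}
\|\mu-\bar\mu\|\leq(1+k\|\mu\|)\,|df|.
\end{equation}
Along the given sequence, therefore, $\mu-\bar\mu\to0$ while $\bar\mu$
stays bounded in $\g$. As $M$ is compact and $X$ is closed in
$M\times L^2(S^1;\g)$, a subsequence converges.

For the second statement, \eqref{eq:PS} shows that $\mu(x)\in\g$ if $x$
is critical. Whenever $\mu(x)=\beta\in\g$, equations \eqref{eq:square}
and \eqref{eq:moment} give $df_x=\omega(\beta_X(x),\cdot)$, which
vanishes exactly when $\beta_X(x)$ does.

For the third statement, choose an integer $n>k\|\beta\|$ and consider
those $\xi\in\Omega\g$ which vanish at all multiples of $1/n$. The
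corresponding vectors $\xi_X(x)$ form a subspace of finite codimension.
The Cauchy--Schwarz inequality on each subinterval gives
$\|\xi\|\leq\|\xi'\|/n$, so $\|[\beta,\xi]\|\leq\|\xi'\|$. By
\eqref{eq:key2},
\[
2Q(\xi_X,\xi_X)=2\langle\xi'+[\beta,\xi],\xi'\rangle
=|\xi_X|^2+\|\xi'\|^2-\|[\beta,\xi]\|^2\geq|\xi_X|^2.
\]

For the last statement, \eqref{eq:key2} shows that $d\mu(v)$ is a
constant loop, so $d\mu(v)=d\bar\mu(v)=0$. Let $\Lambda$ be the
linearization of $\beta_X$ at $x$; it generates the action of
$\exp(\R\beta)$ on $T_xX$. By \eqref{eq:square} and \eqref{eq:moment},
\[
0=Q(v,w)=\omega(\Lambda v,w)+\langle d\mu(v),d\mu(w)\rangle
=\omega(\Lambda v,w)
\]
for all $w\in T_xX$. Hence $\Lambda v=0$.
\end{proof}

\section{Surjectivity via concave disc bundles}\label{sec:concave}

We now extend classes through the open sets
\[
X_c:=\{x\in X\mid f(x)<c\},\qquad 0<c\leq\infty.
\]
We first describe $f$ near the critical points on one level. These form
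a compact set by Proposition~\ref{prop:gauge}(1). Neighborhoods of
invariant sets are always taken to be open and invariant, and the rank
of a vector bundle need only be locally constant.

\begin{proposition}\label{prop:disc}
Let $0<c<\infty$, and let $C$ be the set of critical points in
$f^{-1}(c)$. There are an invariant set $B$ with $C\subseteq B\subseteq X$
and a Euclidean $G$-vector bundle $p:E\to B$ of finite rank, whose
closed disc bundle $D$ embeds equivariantly in $X$, extending the
inclusion of $B$, in such a way that:
\begin{enumerate}
\item[(a)] the complement in $D$ of the sphere bundle $\partial D$ is
open in $X$;
\item[(b)] $f\geq c$ on $B$, $f$ is concave on each fiber of $D$, and
$f<c$ on $\partial D$;
\item[(c)] $p^*:K_G^*(C)\to K_G^*(\partial D|_C)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
If $C$ is empty, take $B$ empty. Otherwise fix
$\beta\in\mu(C)\subseteq\g$. Let $H\subseteq G$ be its stabilizer, and
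let $T$ be the closure of $\exp(\R\beta)$, a central torus in $H$. The
compact $H$-space $Z:=C\cap\mu^{-1}(\beta)$ consists of the $T$-fixed
points of $\mu^{-1}(\beta)$, by Proposition~\ref{prop:gauge}(2). We
construct the bundle near $G\cdot Z$ in three steps, and then assemble
the pieces.

\smallskip
\emph{Step 1: a submanifold on which $f$ is minimal along $Z$.}
The Lie algebra $\h$ of $H$ is the normal space at $\beta$ to the
adjoint orbit. So for any small open ball $U\subseteq\h$ centered at
$\beta$, the set $G\cdot U\cong G\times_HU$ is open in $\g$. The
resulting map $\bar\mu^{-1}(G\cdot U)\to G/H$ is equivariant, hence a
submersion. Its fiber $\Sigma:=\bar\mu^{-1}(U)$ is thus a submanifold,
and $G\times_H\Sigma\to X$ is a diffeomorphism onto the open set
$\bar\mu^{-1}(G\cdot U)$.

Exponential charts at fixed points linearize the action of $T$, so the
fixed set $\Sigma^T$ is a submanifold with tangent spaces
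$(T_y\Sigma)^T$. Let $F$ be the union of its components which meet $Z$.
Since $\beta_X$ vanishes on $F$, the function $\langle\mu,\beta\rangle$
is locally constant there by \eqref{eq:moment}, and so equals
$\|\beta\|^2=2c$. Now \eqref{eq:square} reads
$f=c+\frac12\|\mu-\beta\|^2$ on $F$. Therefore
\begin{equation}\label{eq:min}
f\geq c\ \text{ on }F,\quad\text{with equality exactly on }Z.
\end{equation}

\smallskip
\emph{Step 2: the normal Hessian is invertible and has finite index.}
Let $N\subseteq T\Sigma|_F$ be the orthogonal complement of $TF$. Every
vector in a fiber $N_y$ has average zero under $T$, so it is killed by
every $T$-invariant continuous linear map on $T_y\Sigma$. This applies
to $df$, and it applies to $d\bar\mu$ because $T$ acts trivially on
$\h$. At a point of $Z$ it also applies to $Q(w,\cdot)$ for each $w$
tangent to $F$.

For $z\in Z$ let $L_z$ be the bounded self-adjoint operator on $N_z$
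which represents the restriction of $Q$, and suppose $L_zv=0$. Then
$Q(v,\cdot)$ vanishes on $N_z$ and on $T_zF$. It also vanishes on
$T_z(G\cdot z)$, since $G\cdot z$ consists of critical points. These
three spaces span $T_zX$, so $v\in\ker Q$. As $d\bar\mu(v)=0$,
Proposition~\ref{prop:gauge}(4) shows that $v$ is fixed by $T$, and
hence $v=0$. Moreover, the spectral subspace of $L_z$ for
$(-\infty,\frac14]$ is finite-dimensional, because it meets the subspace
of Proposition~\ref{prop:gauge}(3) only in zero. It follows that $L_z$
is invertible and that its negative spectral subspace is
finite-dimensional.

\smallskip
\emph{Step 3: the disc bundle.}
By the inverse function theorem and the compactness of $Z$, the
exponential map of $\Sigma$ identifies a neighborhood of $Z$ in $N$ with
one in $\Sigma$, $H$-equivariantly. On this neighborhood let $L_{y,v}$
be the self-adjoint operator on $N_y$ which represents the second
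derivative of $f|_{N_y}$ at $v$. It is norm-continuous in $(y,v)$, and
$L_{z,0}=L_z$ for $z\in Z$.

Shrink $F$ to a neighborhood of $Z$ on which the spectrum of $L_{y,0}$
avoids a fixed interval $(-2\delta,2\delta)$ with $\delta>0$. The
positive and negative spectral projections of $L_{y,0}$ are then
norm-continuous in $y$, and give an $H$-invariant splitting
$N=N^+\oplus N^-$. After shrinking $F$ again, $N^-$ has finite rank, and
there is an $r>0$ such that
\[
P:=\{(y,v_++v_-)\mid y\in F,\ v_\pm\in N_y^\pm,\ |v_\pm|\leq r\}
\]
lies in our neighborhood and $L_{y,v}-L_{y,0}$ has norm at most $\delta$
on $P$.

On each fiber of $P$, then, $f$ is strictly convex in $v_+$ and strictly
concave in $v_-$. By Step 2 its derivative along the fiber vanishes at
$v=0$. With \eqref{eq:min} this gives
\begin{equation}\label{eq:saddle}
f(y,v_+)\geq c\quad(y\in F),\qquad
f(z,v_-)<c\quad(z\in Z,\ v_-\neq0).
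\end{equation}
The gradient along the fiber is $\int_0^1L_{y,tv}v\,dt$, which has norm
at least $\delta|v|$. So all critical points in $P$ lie in $F$, and
\eqref{eq:min} gives
\begin{equation}\label{eq:isolated}
C\cap P=Z.
\end{equation}

Let $B_\beta$ be the set of $(y,v_+)\in N^+$ such that $|v_+|<r$ and
$f(y,v_++v_-)<c$ whenever $|v_-|=r$. It is open in $N^+$, because the
spheres of $N^-$ are compact, and it contains $Z$ by \eqref{eq:saddle}.
Let $E_\beta$ be the pullback of $N^-$ to $B_\beta$. Its closed disc
bundle of radius $r$ is a subset of $P$ and satisfies (b), and its open
disc bundle is open in $\Sigma$. Hence
$G\times_HE_\beta\to G\times_HB_\beta$ satisfies (a) and (b). It
satisfies (c) over $G\cdot Z=G\times_HZ$ by the Atiyah--Bott lemma
(Proposition~\ref{prop:AB}) for $N^-|_Z$, since
$K^*_G(G\times_HY)\cong K_H^*(Y)$ naturally for compact $H$-spaces $Y$
\cite{Seg68}.

\smallskip
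Finally, as $\beta$ runs through representatives of the adjoint orbits
in $\mu(C)$, the sets $G\cdot Z$ partition $C$. They are open in $C$ by
\eqref{eq:isolated}, so there are finitely many of them. We may
therefore choose the balls $U$ so that the sets $G\cdot U$ are disjoint,
and let $E$ be the union of the bundles $G\times_HE_\beta$.
\end{proof}

This is all that is needed to pass the level $c$.

\begin{proposition}\label{prop:extend}
For $0<c<\infty$, every class $a\in K_G^*(X_c)$ extends to
$X_{c+\varepsilon}$ for some $\varepsilon>0$, which may depend on $a$.
\end{proposition}

\begin{proof}
Let $\varphi_t$ be the flow of $-\nabla f$, which is equivariant. By the
Cauchy--Schwarz inequality, the trajectory of $x$ over $[0,t]$ has
length at most $\sqrt{t\,(f(x)-f(\varphi_t(x)))}$. Since $f\geq0$ and
$X$ is complete, $\varphi_t$ is defined for all $t\geq0$. In the
notation of Proposition~\ref{prop:disc}, we prove two statements.
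\begin{enumerate}
\item The class $a$ extends to a class $\tilde a$ on $X_c\cup W$, for
some neighborhood $W$ of $C$.
\item $\varphi_1(X_{c+\varepsilon})\subseteq X_c\cup W$ for some
$\varepsilon>0$.
\end{enumerate}
Given these, $\varphi_1^*\tilde a$ is the required extension, because
$\varphi_1:X_c\to X_c$ is $G$-homotopic to the identity.

For the first statement, note that $\partial D\subseteq X_c$ by (b). By
(c) there is a class $b\in K_G^*(C)$ with $p^*b=a$ on $\partial D|_C$.
By Proposition~\ref{prop:K}(1), $b$ extends to a neighborhood of $C$ in
$B$, and the equality $p^*b=a$ persists on a neighborhood of
$\partial D|_C$ in $\partial D$. The fibers of $\partial D$ are compact,
so after shrinking $B$ around $C$ we have $b\in K_G^*(B)$ and $p^*b=a$
on all of $\partial D$. Shrinking $B$ preserves (a) and (b).

If $v\in D$ and $f(v)<c$, then by (b) we have $v\neq0$, and concavity
gives $f(tv)\leq f(v)$ whenever $t\geq1$ and $tv\in D$. Hence
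$D\cap X_c$ deformation retracts radially and equivariantly onto
$\partial D$, and so $p^*b=a$ on $D\cap X_c$. Let
$W:=D\setminus\partial D$, which is open by (a). By
Proposition~\ref{prop:K}(2), the classes $a$ on $X_c$ and $p^*b$ on $W$
have a common extension $\tilde a$.

If the second statement fails, there are points $x_n$ with
$f(x_n)<c+\frac1n$ and $y_n:=\varphi_1(x_n)\notin X_c\cup W$. Along the
trajectory from $x_n$ to $y_n$ we then have $c\leq f<c+\frac1n$ and
$\int_0^1|df|^2\,dt<\frac1n$. So this trajectory has length less than
$n^{-1/2}$ and contains a point $z_n$ at which $|df|^2<\frac1n$. By
Proposition~\ref{prop:gauge}(1), a subsequence of the $z_n$ converges to
a point of $C\subseteq W$. The corresponding $y_n$ have the same limit,
which is impossible since $W$ is open.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $a_0\in K_G^*(\mu^{-1}(0))$. By Proposition~\ref{prop:K}(1) it
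extends to a neighborhood of $\mu^{-1}(0)$ in $X$. This neighborhood
contains $X_c$ for some $c>0$: as $M$ is compact, every sequence on
which $f\to0$ has a subsequence converging to a point of $\mu^{-1}(0)$.

Consider the pairs $(c,a)$ in which $0<c\leq\infty$ and
$a\in K^*_G(X_c)$ extends $a_0$, ordered by extension. We have just seen
that such pairs exist. A nonempty chain has either a largest element or
a cofinal sequence, so it has an upper bound by
Proposition~\ref{prop:K}(3). By Zorn's lemma there is a maximal pair,
and by Proposition~\ref{prop:extend} it has $c=\infty$. Thus $a_0$
extends to $X$, and hence to $\M$ by \eqref{eq:factor}.

If $G$ acts freely on the compact space $\mu^{-1}(0)$, then
$K_G^*(\mu^{-1}(0))\cong K^*(\mu^{-1}(0)/G)$ \cite{Seg68}, so $\kappa$
is surjective as well.
\end{proof}

\appendix
\section{Some $G$-equivariant $K$-theory}

Both propositions below are standard. We include proofs because we apply
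them to spaces which need not be manifolds and to groups which need not
be connected.

\begin{proposition}\label{prop:K}
Let $Y$ be a metrizable $G$-space. All subsets below are invariant, and
all classes are in $K_G^*$.
\begin{enumerate}
\item If $Z\subseteq Y$ is compact, then every class on $Z$ extends to a
neighborhood of $Z$, and two classes on $Y$ which agree on $Z$ agree on
a neighborhood of $Z$.
\item If $Y=Y_0\cup Y_1$ with $Y_0,Y_1$ open, then classes on $Y_0$ and
$Y_1$ which agree on $Y_0\cap Y_1$ have a common extension to $Y$.
\item If $Y$ is the union of open sets
$Y_1\subseteq Y_2\subseteq\cdots$, then classes on the $Y_n$, each
extending the previous one, have a common extension to $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each degree, classes are $G$-homotopy classes of $G$-maps into an
invariant open subset $\mathcal F$ of a Banach space with a continuous
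linear $G$-action. In degree $0$ the Banach space consists of the
bounded operators on $\mathcal H_G$ with norm-continuous orbit map, and
$\mathcal F$ consists of those which are Fredholm
\cite[Appendix 3]{AtiSeg04}. In degree $-1$ one takes based loops in
these spaces, with the base point translated to the origin.

A $G$-map to $\mathcal F$ from a closed invariant subset of a metrizable
$G$-space extends to a neighborhood: extend it to a map into the Banach
space by Dugundji's theorem \cite{Dug51}, average over $G$, and restrict
to the preimage of $\mathcal F$. Applying this to $Z\subseteq Y$ and to
$(Y\times\{0,1\})\cup(Z\times[0,1])\subseteq Y\times[0,1]$ proves (1).

For (2), represent the classes by maps $u_0,u_1$, and let $h$ be a
$G$-homotopy from $u_0$ to $u_1$ over $Y_0\cap Y_1$. Choose an invariant
continuous function $\tau:Y\to[0,1]$ equal to $0$ near $Y\setminus Y_1$
and to $1$ near $Y\setminus Y_0$. The map $y\mapsto h(y,\tau(y))$,
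extended by $u_0$ and $u_1$, represents a common extension.

For (3), choose representatives $u_n$, and $G$-homotopies from $u_n$ to
$u_{n+1}|_{Y_n}$ which are stationary near their ends. Together they
define a $G$-map $h$ on $\bigcup_nY_n\times[n,\infty)$ with
$h(\cdot,n)=u_n$. Let $\tau=\sum_nn\rho_n$, where $\{\rho_n\}$ is an
invariant locally finite partition of unity subordinate to $\{Y_n\}$.
Then $y\mapsto h(y,\tau(y))$ is defined on $Y$, and over $Y_n$ it is
$G$-homotopic to $u_n$ by linear interpolation between $\tau$ and $n$.
\end{proof}

The second proposition is the Atiyah--Bott lemma in $K$-theory. The
argument is that of \cite{VeVi03, HarLan07}, shortened by the fact that
our torus is central.

\begin{proposition}\label{prop:AB}
Let $H$ be a compact Lie group, and let $V$ be a Euclidean $H$-vector
bundle of finite rank over a compact $H$-space $Z$, with sphere bundle
$S(V)$. Suppose that a central torus $T\subseteq H$ acts trivially on
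$Z$ and fixes no nonzero vector of $V$. Then the pullback
$K_H^*(Z)\to K_H^*(S(V))$ is surjective.
\end{proposition}

\begin{proof}
Only finitely many weights of $T$ occur in $V$, so there is a
homomorphism $S^1\to T$ whose image fixes no nonzero vector. Projection
identifies $V$ with the sum of the positive weight spaces of this circle
in $V\otimes\C$. As the circle is central, this makes $V$ a complex
$H$-bundle with positive weights. The Thom isomorphism
\cite[Section 3]{Seg68} gives an exact sequence
\[
K_H^*(Z)\to K_H^*(S(V))\to K_H^{*+1}(Z)
\xrightarrow{\ \cdot\,e(V)\ }K_H^{*+1}(Z),
\]
where $e(V)=\sum_j(-1)^j[\Lambda^jV]$. It remains to see that
multiplication by $e(V)$ is injective.

Every complex $H$-bundle over $Z$, or over $Z\times S^1$ with trivial
action on the second factor, is canonically a finite sum of
$H$-subbundles on each of which the central circle has a single weight.
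So $K_H^*(Z)$ is a direct sum of pieces indexed by weights in $\Z$, and
weights add under multiplication. The class $e(V)$ is $1$ plus terms of
positive weight. Multiplication by $e(V)$ therefore preserves the lowest
weight component of any nonzero class, and so is injective.
\end{proof}

\end{document}
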